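\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example*}{Example}

\newcommand{\loc}{{\rm loc}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Strong solutions via the mollification scale]{Strong solutions of SDEs with critical diffusion coefficients via differentiation in the mollification scale}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Boutiah and Kinzebulatov on strong existence for It\^{o} SDEs whose diffusion coefficients have form-bounded derivatives. We treat the mollification parameter as one more spatial variable. A single $L^2$ energy inequality and Morrey's inequality show that the approximating solutions are H\"{o}lder continuous in this parameter, and hence converge. Neither Malliavin calculus nor compactness on the Wiener space is needed.
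\end{abstract}

\subjclass[2020]{60H10 (primary), 60J60, 35R05 (secondary)}

\keywords{Stochastic differential equations, strong solutions, discontinuous diffusion coefficients, form-boundedness, Feller propagators}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
The subject of this paper is the construction, for every starting point, of a strong solution to the It\^{o} SDE
\begin{equation}
\label{sde}
X_{r,t}^x=x+\int_r^t\sigma(s,X^x_{r,s})\,dW_s, \qquad 0\leq r\leq t\leq T,\quad x\in\R^d.
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, $d\geq3$, on a fixed complete probability space. The matrix field $\sigma$ is bounded and uniformly elliptic, and $|\nabla\sigma|$ is form-bounded, see \eqref{fb}. This allows $\nabla\sigma$ to have singularities of the critical order $|x|^{-1}$, so that $\sigma$ itself can be discontinuous.

Two methods have been used to construct strong solutions in this critical regime. Krylov \cite{Kr1,Kr2,Kr3} treats $\nabla\sigma$ in $L^d$ and in Morrey classes, together with a singular drift, by studying the Wiener chaos expansion of the solution. R\"{o}ckner and Zhao \cite{RZ}, working with additive noise and a critical drift, estimate the Malliavin derivatives of the approximating solutions and apply a compactness criterion on the Wiener space. Kinzebulatov and Madou \cite{KM} carried the second method over to form-bounded drifts.

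The theorem that we reprove is due to Boutiah and Kinzebulatov \cite[Theorem 1]{BK}, who extended the compactness method to \eqref{sde} under a H\"{o}lder condition on $\sigma$ in time. Luo and Zhao \cite[Theorem 1.2]{LZ} simplified the method and obtained a more general result: they need no regularity in time, allow a form-bounded drift, and prove the homeomorphism property and conditional pathwise uniqueness. They derive energy estimates for a parabolic system satisfied by the tensor moments of the inverse Jacobian, following \cite{BFGM}, and then pass through Malliavin derivatives and an extended compactness criterion. Convergence of the whole approximating sequence is deduced from uniqueness.

Our objective is to show directly that the solutions of the mollified equations form a Cauchy family. Direct comparison of two solutions is familiar for Sobolev coefficients, where it is based on maximal functions, see Zhang \cite{Z} and Champagnat-Jabin \cite{CJ}. It requires control of integrals such as $\int_0^t|\nabla\sigma|^2(s,X_s)\,ds$. In the present setting these can diverge for particular starting points: already $\int_0^t|W_s|^{-2}ds=\infty$ a.s. They can, however, be controlled on average over the starting point. Our main observation is that such an averaged bound suffices, once the mollification parameter is regarded as a coordinate of the starting point.

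\subsection{Main result}
Fix $T,\kappa,M,\nu>0$ and $c_\nu\geq0$. Put $\Delta_T:=\{(r,t)\mid 0\leq r\leq t\leq T\}$ and
$$
p:=4(d+3).
$$

\begin{definition}
\label{class_def}
The class $\cS=\cS(\kappa,M,\nu,c_\nu)$ consists of the Borel fields $\sigma:[0,T]\times\R^d\rightarrow\R^{d\times d}$ such that, for a.e.\,$t$, the entries of $\sigma(t,\cdot)$ are in $W^{1,2}_{\loc}(\R^d)$,
$$
|\sigma(t,\cdot)|\leq M,\qquad \sigma(t,\cdot)\sigma(t,\cdot)^\top\geq\kappa I\quad\text{a.e.\,on }\R^d,
$$
and
\begin{equation}
\label{fb}
\||\nabla\sigma(t,\cdot)|\varphi\|_2^2\leq\nu\|\nabla\varphi\|_2^2+c_\nu\|\varphi\|_2^2\qquad\forall\,\varphi\in C_c^\infty(\R^d).
\end{equation}
\end{definition}

\begin{example*}
The matrix $\sigma(x)=I+c|x|^{-2}x\otimes x$, $c>0$, is discontinuous at the origin. By Hardy's inequality it satisfies \eqref{fb} with $\nu=8c^2(d-1)/(d-2)^2$ and $c_\nu=0$. More examples can be found in \cite[Sect.\,1.2]{BK}, including the example of Krylov and Zvonkin, which shows that strong existence can fail when $\nu$ is large.
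\end{example*}

Let $\mathcal F^W_{r,t}$ be the completed $\sigma$-algebra generated by $W_s-W_r$, $s\in[r,t]$. A random field $X^x_{r,t}$ is a \textit{family of strong solutions} if, for every $r$ and $x$, the process $t\mapsto X^x_{r,t}$ is continuous, is adapted to $\{\mathcal F^W_{r,t}\}_{t\geq r}$, and a.s.\,satisfies \eqref{sde} for all $t\in[r,T]$.

\begin{theorem}
\label{thm1}
There exists $\nu_0=\nu_0(d,\kappa,M)>0$ such that the following holds for $\nu\leq\nu_0$.

\begin{itemize}
\item[(i)] To each $\sigma\in\cS$ there corresponds a continuous random field $X[\sigma]$ on $\Delta_T\times\R^d$ that is a family of strong solutions to \eqref{sde}. If $\sigma_n\in\cS$ and $\sigma_n\rightarrow\sigma$ in $L^1_{\loc}([0,T]\times\R^d)$, then, for every $N\geq1$,
\begin{equation}
\label{conv}
\sup_{(r,t)\in\Delta_T,\,|x|\leq N}\big|X^x_{r,t}[\sigma_n]-X^x_{r,t}[\sigma]\big|\rightarrow0\quad\text{in }L^p(\Omega).
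\end{equation}
Along a subsequence, the same for all $N$, this convergence holds $\mathbf P$-a.s.

\medskip

\item[(ii)] The operators $P^{r,t}_\sigma f(x):=\E f(X^x_{r,t}[\sigma])$ form a backward Feller propagator on $C_\infty$. For every sequence $\sigma_n\rightarrow\sigma$ as in {\rm(\textit{i})},
$$
\sup_{(r,t)\in\Delta_T}\|P^{r,t}_{\sigma_n}f-P^{r,t}_\sigma f\|_\infty\rightarrow0,\qquad f\in C_\infty.
$$
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorem 1]{BK}. The matrix $\sigma$ and its approximations $\sigma_n$ considered there all belong to $\cS(\frac{\kappa}{4},\|\sigma\|_\infty,\nu,c_\nu)$, and $\sigma_n\rightarrow\sigma$ in a topology stronger than that of $L^1_{\loc}$. These $\sigma_n$ are Lipschitz in $x$, so, by pathwise uniqueness, $X[\sigma_n]$ is the classical solution.

Two hypotheses of \cite{BK} are not used: the H\"{o}lder condition $(\mathbf H)$ in time, which was already dispensed with in \cite{LZ}, and, in (\textit{ii}), the convergence of the derivatives of $\sigma_n\sigma_n^\top$. The proof also gives a rate of convergence for the mollified equations, see \eqref{rate}.
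\end{remark}

\subsection{About the proof of Theorem \ref{thm1}}
1.~Let $\sigma^\eps$ be the spatial mollification of $\sigma$ at scale $\eps$, and let $X^{x,\eps}$ be the corresponding solution. Like $\nabla_x\sigma^\eps$, the derivative $\partial_\eps\sigma^\eps$ is an average of translates of $\nabla\sigma$, so it is form-bounded uniformly in $\eps$. Consequently, the argument that bounds $\nabla_xX^{x,\eps}$ bounds $\partial_\eps X^{x,\eps}$ at the same time:
$$
\E\int_0^{\eps_0}\int_{B_1(y)}|\nabla_{(x,\eps)}X^{x,\eps}_{r,t}|^p\,dx\,d\eps\leq C.
$$
By Morrey's inequality in dimension $d+1$, the map $(x,\eps)\mapsto X^{x,\eps}_{r,t}$ is H\"{o}lder continuous up to $\eps=0$. Its boundary value is the strong solution.

This replaces the Malliavin derivative estimates and the compactness criteria of \cite{BK,LZ}. Our only PDE estimate is a scalar $L^2$ energy inequality (Proposition \ref{prop_energy}), which takes the place of the simplex estimates of \cite{BK} and of the system for tensor moments in \cite{LZ}. The $L^q$ energy estimates on the gradient of the solution of the Kolmogorov equation, used in both papers, and the Moser iterations of \cite{BK} are not needed.

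\smallskip

2.~Several ingredients are borrowed. Extending a function to a half-space by mollification is a standard device of trace theory, going back to Gagliardo \cite{G}. That $\sigma^\eps$ remains elliptic and has form-bounded spatial derivatives is shown in \cite[Appendix B]{BK}; we follow the variance argument of \cite[Sect.\,2]{LZ}. The energy inequality without a potential, and the reduction of the moments of $\nabla_xX$ to an exponential moment, appear in \cite[Proposition 1 and Claim 1]{BK}. The time increments are handled as in \cite{RZ,BK}, and the proof of Lemma \ref{lem_law} uses the idea behind the Bismut-Elworthy-Li formula \cite{EL}. All of these are proved below. We rely only on basic It\^{o} calculus, the Poincar\'{e} inequality and the textbook results of Section \ref{classical_sect}.

\section{Notations and auxiliary results}

\subsection{Notations}
\begin{itemize}
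\item $|\cdot|$ is the Euclidean norm of a vector, a matrix or a tensor, $\sigma_k$ is the $k$-th column of $\sigma$, and $B_R(y)$ is the open ball in $\R^d$ of radius $R$ centred at $y$.

\item For a matrix field $a$, we write $a\cdot\nabla^2:=\sum_{i,j}a_{ij}\nabla_i\nabla_j$ and $(\nabla a)_j:=\sum_i\nabla_ia_{ij}$.

\item $\langle f\rangle:=\int_{\R^d}f\,dx$. We use the weights $\rho_y(x):=e^{-|x-y|}$, which satisfy $|\nabla\rho_y|\leq\rho_y$, and the norms $\|f\|_{L^2_{\rho_y}}:=\langle f^2\rho_y\rangle^{1/2}$.

\item A Borel function of $(t,x)$ is called \textit{smooth} if it is infinitely differentiable in $x$, and the function and each of its $x$-derivatives are bounded. No regularity in $t$ is implied.

\item $C_\infty$ is the space of continuous functions on $\R^d$ vanishing at infinity, with the $\sup$-norm. A \textit{backward Feller propagator} is a family of positivity preserving contractions $P^{r,t}$ of $C_\infty$, strongly continuous in $(r,t)\in\Delta_T$, such that $P^{r,r}={\rm Id}$ and $P^{r,s}P^{s,t}=P^{r,t}$ for $r\leq s\leq t$.

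\item Constants $C$ depend only on $d,T,\kappa,M,\nu,c_\nu$. In particular, they are \textit{the same for all} $\sigma\in\cS$. Any further dependence is shown by a subscript.
\end{itemize}

\subsection{Classical results}
\label{classical_sect}

\subsubsection*{Smooth flows} (See \cite[Sect.\,4.5, 4.6]{Ku}.) If $\sigma$ is smooth, possibly degenerate, then the solution of \eqref{sde} has a version that is continuous in $(r,t,x)$ and infinitely differentiable in $x$. Its $x$-derivatives solve the formally differentiated equations, and their moments of every order are bounded in $(r,t,x)$. The map $X_{r,t}:x\mapsto X^x_{r,t}$ is $\mathcal F^W_{r,t}$-measurable, and $X_{r,t}=X_{s,t}\circ X_{r,s}$ for $r\leq s\leq t$.

\subsubsection*{The Feynman-Kac formula} Let $\sigma$, $U=U(t,x)$ and $f=f(x)$ be smooth, and put $\Lambda_s:=\frac12(\sigma\sigma^\top)(s,\cdot)\cdot\nabla^2+U(s,\cdot)$. Then $u(r,x):=\E\big[f(X^x_{r,t})e^{\int_r^tU(s,X^x_{r,s})ds}\big]$ is smooth, and
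\begin{equation}
\label{FK}
u(r,x)=f(x)+\int_r^t\Lambda_su(s,x)\,ds,\qquad 0\leq r\leq t.
\end{equation}
Let us recall why this needs no continuity in time. Smoothness follows by differentiating under the expectation. For $r<r'\leq t$, the flow property and It\^{o}'s formula for the fixed function $u(r',\cdot)$ give
$$
u(r,x)-u(r',x)=\E\int_r^{r'}e^{\int_r^sU(\tau,X^x_{r,\tau})d\tau}\big(\Lambda_su(r',\cdot)\big)(X^x_{r,s})\,ds.
$$
Hence $u$ and its $x$-derivatives are Lipschitz in time, and the right-hand side equals $\int_r^{r'}\Lambda_su(s,x)ds+O((r'-r)^{3/2})$. Summing over finer and finer partitions gives \eqref{FK}.

\subsubsection*{Morrey's inequality} (See \cite[Ch.\,4]{AF}.) If $Q\subset\R^m$ is a bounded convex domain and $p>m$, then every $F\in C^1(Q)$ satisfies
$$
|F(\xi)-F(\xi')|\leq C_Q|\xi-\xi'|^{1-\frac mp}\|\nabla F\|_{L^p(Q)},\qquad\xi,\xi'\in Q,
$$
with a constant that does not change when $Q$ is translated. We will have $m\leq d+1$, so the exponent $1-\frac mp$ can be replaced by $\frac12$.

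\subsubsection*{The Kolmogorov-Chentsov theorem} (See \cite[Theorem I.2.1]{RY} and its proof.) Let $Z$ be a random field on a compact box $K\subset\R^m$ with $\|Z(\xi)-Z(\xi')\|_{L^p(\Omega)}\leq L|\xi-\xi'|^\alpha$, and let $0<\beta<\alpha-\frac mp$. Then $Z$ has a continuous modification, and its $\beta$-H\"{o}lder seminorm satisfies $\|[Z]_\beta\|_{L^p(\Omega)}\leq C_{K,\alpha,\beta}L$.

\subsection{Mollification}
Let $\sigma\in\cS$. Redefining $\sigma$ as $\sqrt\kappa I$ on a null set of times, which does not affect \eqref{sde}, we may assume that the conditions of Definition \ref{class_def} hold for every $t$. Fix $0\leq\eta\in C_c^\infty(B_1(0))$ with $\langle\eta\rangle=1$, and set, for $\eps>0$,
$$
\sigma^\eps(t,x):=\int\eta(z)\sigma(t,x-\eps z)\,dz,\qquad V_\eps(t,x):=2\int\eta(z)|\nabla\sigma|^2(t,x-\eps z)\,dz.
$$
Then $\sigma^\eps$ is smooth, $|\sigma^\eps|\leq M$ and $|\nabla\sigma^\eps|\leq C\eps^{-1}$.

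\begin{lemma}
\label{lem_moll}
The function $V_\eps$ is smooth and, for every $t$,
\begin{gather}
|\nabla\sigma^\eps|^2+|\partial_\eps\sigma^\eps|^2\leq V_\eps, \label{V_dom}\\
\langle V_\eps\varphi^2\rangle\leq2\nu\|\nabla\varphi\|_2^2+2c_\nu\|\varphi\|_2^2\qquad\forall\,\varphi\in W^{1,2}(\R^d), \label{V_fb}\\
\sigma^\eps(\sigma^\eps)^\top\geq\big(\kappa-c_0(\nu+c_\nu\eps^2)\big)I, \label{ell}
\end{gather}
where $c_0>0$ depends only on $d$.
\end{lemma}

\begin{proof}
We omit $t$. Inequality \eqref{V_dom} follows by Jensen's inequality from
$$
\nabla\sigma^\eps(x)=\int\eta(z)(\nabla\sigma)(x-\eps z)\,dz,\qquad
\partial_\eps\sigma^\eps(x)=-\int\eta(z)\sum_{i=1}^dz_i(\nabla_i\sigma)(x-\eps z)\,dz.
$$
To get \eqref{V_fb}, apply \eqref{fb} to $\varphi(\cdot+\eps z)$, integrate against $2\eta(z)dz$, and extend to $W^{1,2}$ by density.

Next, \eqref{fb} with a cutoff function equal to $1$ on $B_\eps(x)$ and supported in $B_{2\eps}(x)$ gives
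\begin{equation}
\label{local}
\eps^{2-d}\int_{B_\eps(x)}|\nabla\sigma|^2\leq c(d)(\nu+c_\nu\eps^2).
\end{equation}
This bound is uniform in $(t,x)$, so $V_\eps$ is smooth. Finally, for a unit vector $e$,
$$
|\sigma^\eps(x)^\top e|^2=\int\eta(z)|\sigma(x-\eps z)^\top e|^2dz-\int\eta(z)\big|\big(\sigma(x-\eps z)-\sigma^\eps(x)\big)^\top e\big|^2dz.
$$
The first integral is at least $\kappa$. The second is a variance, so it does not decrease when $\sigma^\eps(x)$ is replaced by the mean of $\sigma$ over $B_\eps(x)$. By the Poincar\'{e} inequality and \eqref{local}, it is therefore at most $c_0(\nu+c_\nu\eps^2)$.
\end{proof}

We now fix the constants. Put
\begin{equation}
\label{nu0}
\lambda:=p(2p-1),\qquad A:=2\lambda+\frac{8dM^2}{\kappa},\qquad\nu_0:=\min\Big\{\frac{\kappa}{4c_0},\frac{\kappa}{16A}\Big\},
\end{equation}
and choose $\eps_0\in]0,1]$ with $c_0c_\nu\eps_0^2\leq\frac\kappa4$. From now on $\nu\leq\nu_0$ and $0<\eps<\eps_0$, so that $\sigma^\eps(\sigma^\eps)^\top\geq\frac\kappa2I$ by \eqref{ell}. We denote by $X^{x,\eps}_{r,t}=X^{x,\eps}_{r,t}[\sigma]$ the solution of
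\begin{equation}
\label{sde_eps}
X^{x,\eps}_{r,t}=x+\int_r^t\sigma^\eps(s,X^{x,\eps}_{r,s})\,dW_s.
\end{equation}

\section{PDE estimate}

\begin{proposition}
\label{prop_energy}
Let $f$ be smooth, $0\leq\mu\leq\lambda$, $t\leq T$, and
$$
u(r,x):=\E\Big[f(X^{x,\eps}_{r,t})\exp\Big(\mu\int_r^tV_\eps(s,X^{x,\eps}_{r,s})\,ds\Big)\Big].
$$
Then $\|u(r,\cdot)\|_{L^2_{\rho_y}}\leq C\|f\|_{L^2_{\rho_y}}$ for all $r\in[0,t]$ and $y\in\R^d$.
\end{proposition}

\begin{proof}
Write $a=\sigma^\eps(\sigma^\eps)^\top$, $V=V_\eps$, $\rho=\rho_y$. We have $\frac\kappa2I\leq a\leq M^2I$ and, by the product rule and \eqref{V_dom}, $|\nabla a|^2\leq4dM^2V$. By \eqref{FK}, the function $r\mapsto\langle u^2\rho\rangle$ is Lipschitz and, for a.e.\,$r$,
\begin{align*}
-\frac{d}{dr}\langle u^2\rho\rangle&=\langle(a\cdot\nabla^2u)u\rho\rangle+2\mu\langle Vu^2\rho\rangle\\
&\quad(\text{integrate by parts and use $|\nabla\rho|\leq\rho$})\\
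&\leq-\frac\kappa2\langle|\nabla u|^2\rho\rangle+\big\langle(|\nabla a|+M^2)|\nabla u||u|\rho\big\rangle+2\lambda\langle Vu^2\rho\rangle\\
&\quad(\text{apply Young's inequality to the middle term})\\
&\leq-\frac\kappa4\langle|\nabla u|^2\rho\rangle+A\langle Vu^2\rho\rangle+\frac{2M^4}{\kappa}\langle u^2\rho\rangle.
\end{align*}
Inequality \eqref{V_fb} with $\varphi=u\sqrt\rho$ gives
$$
\langle Vu^2\rho\rangle\leq4\nu\langle|\nabla u|^2\rho\rangle+(\nu+2c_\nu)\langle u^2\rho\rangle.
$$
Since $4A\nu\leq\frac\kappa4$ by \eqref{nu0}, we obtain $-\frac{d}{dr}\langle u^2\rho\rangle\leq C\langle u^2\rho\rangle$. As $u(t,\cdot)=f$, Gronwall's inequality ends the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}(\textit{i}): strong existence}

The pair $(X^{x,\eps}_{r,t},\eps)$ solves an SDE in $\R^{d+1}$ with starting point $(x,\eps)$ and diffusion vector fields $(x,\eps)\mapsto(\sigma^\eps_k(t,x),0)$, $1\leq k\leq d$. The last coordinate does not move, and all derivatives of these fields in $(x,\eps)$ are bounded as long as $\eps$ stays away from zero. So, after a cutoff in $\eps$, the results on smooth flows apply, and $X^{x,\eps}_{r,t}$ has a version that is continuously differentiable in $(x,\eps)\in\R^d\times]0,\eps_0[$. Consider the Jacobian matrix of the pair,
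$$
J^{x,\eps}_{r,t}:=\begin{pmatrix}\nabla_xX^{x,\eps}_{r,t}&\partial_\eps X^{x,\eps}_{r,t}\\0&1\end{pmatrix}.
$$

\begin{proposition}
\label{prop_J}
For all $(r,t)\in\Delta_T$, $y\in\R^d$ and $0<\eps<\eps_0$,
$$
\int_{B_1(y)}\E|J^{x,\eps}_{r,t}|^p\,dx\leq C.
$$
\end{proposition}

\begin{proof}
Put $J_t:=J^{x,\eps}_{r,t}$ and $v_t:=V_\eps(t,X^{x,\eps}_{r,t})$. We have
$$
dJ_t=\sum_{k=1}^dG^k_tJ_t\,dW^k_t,\qquad J_r=I_{d+1},
$$
where $G^k_t$ is the Jacobian matrix of the $k$-th vector field at the point $(X^{x,\eps}_{r,t},\eps)$. By \eqref{V_dom}, $\sum_k|G^k_t|^2\leq v_t$. By It\^{o}'s formula, the drift of $|J_t|^{2p}$ is at most
$$
p(2p-1)|J_t|^{2p-2}\sum_{k=1}^d|G^k_tJ_t|^2\leq\lambda v_t|J_t|^{2p}.
$$
Thus $|J_t|^{2p}e^{-\lambda\int_r^tv_sds}$ is a non-negative local supermartingale, and its expectation is at most $|J_r|^{2p}=(d+1)^p$. By the Cauchy-Schwarz inequality,
$$
\big(\E|J_t|^p\big)^2\leq(d+1)^p\,\E e^{\lambda\int_r^tv_sds}.
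$$
By Proposition \ref{prop_energy} with $f=1$ and $\mu=\lambda$, the right-hand side, as a function of $x$, has norm at most $C$ in $L^2(B_1(y))$. It remains to apply H\"{o}lder's inequality on $B_1(y)$.
\end{proof}

We now prove Theorem \ref{thm1}(\textit{i}) in four steps.

\medskip

\textbf{Step 1.}~We show that $X^{x,\eps}_{r,t}$ converges as $\eps\downarrow0$. Let $Q:=B_1(y)\times]0,\eps_0[$. Integrating the estimate of Proposition \ref{prop_J} in $\eps$, we get $\E\int_Q|J^{x,\eps}_{r,t}|^p\,dx\,d\eps\leq C$. Morrey's inequality on $Q$, applied for a.e.\,$\omega$, gives
\begin{equation}
\label{holder}
\|X^{x,\eps}_{r,t}-X^{x',\eps'}_{r,t}\|_{L^p(\Omega)}\leq C\big(|x-x'|+|\eps-\eps'|\big)^{\frac12}
\end{equation}
whenever $|x-x'|\leq1$ and $0<\eps,\eps'<\eps_0$. Take $x'=x$. It follows that, for \textit{every} $(r,t,x)$, the random variables $X^{x,\eps}_{r,t}$ converge in $L^p(\Omega)$ as $\eps\downarrow0$. The limit $X^x_{r,t}=X^x_{r,t}[\sigma]$ is $\mathcal F^W_{r,t}$-measurable, and
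\begin{equation}
\label{rate}
\|X^{x,\eps}_{r,t}-X^x_{r,t}\|_{L^p(\Omega)}\leq C\eps^{\frac12}.
\end{equation}

\textbf{Step 2.}~We show that $X$ has a continuous modification. By the BDG inequality and $|\sigma^\eps|\leq M$,
\begin{equation}
\label{bdg}
\|X^{x,\eps}_{r,t}-X^{x,\eps}_{r,t'}\|_{L^p(\Omega)}\leq C|t-t'|^{\frac12},\qquad t,t'\in[r,T].
\end{equation}
Using \eqref{holder} if $|x-x'|\leq1$, and \eqref{bdg} with $t'=r$ otherwise, we obtain
$$
\|X^{x,\eps}_{r,t}-X^{x',\eps}_{r,t}\|_{L^p(\Omega)}\leq C\big(|x-x'|^{\frac12}+|x-x'|\big),\qquad x,x'\in\R^d.
$$
If $r\leq r'\leq t$, then $X^{x,\eps}_{r,t}=X^{Y,\eps}_{r',t}$, where $Y:=X^{x,\eps}_{r,r'}$ is independent of the map $X^{\cdot,\eps}_{r',t}$. Conditioning on $Y$ and using the last two estimates, we get
$$
\E|X^{x,\eps}_{r,t}-X^{x,\eps}_{r',t}|^p\leq C\,\E\big(|Y-x|^{\frac p2}+|Y-x|^p\big)\leq C|r-r'|^{\frac p4}.
$$
All three bounds pass to the limit $\eps\downarrow0$. Put $X(\xi):=X^x_{r,\max\{r,t\}}$ for $\xi=(r,t,x)$ in the box $K_N:=[0,T]^2\times[-N,N]^d$. Then
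\begin{equation}
\label{incr}
\|X(\xi)-X(\xi')\|_{L^p(\Omega)}\leq C_N|\xi-\xi'|^{\frac14},\qquad\xi,\xi'\in K_N.
\end{equation}
Since $\frac14-\frac{d+2}{p}=\frac1p>0$, the Kolmogorov-Chentsov theorem provides a modification of $X$ that is continuous on $\Delta_T\times\R^d$. We use this modification from now on. It is still adapted, because the $\sigma$-algebras $\mathcal F^W_{r,t}$ are completed.

\medskip

\textbf{Step 3.}~We show that $X$ solves \eqref{sde}. As $\sigma^\eps$ converges to $\sigma$ only almost everywhere, we need to know that the solutions are unlikely to lie in a set of small measure. Put $X^{x,0}_{r,t}:=X^x_{r,t}$.

\begin{lemma}
\label{lem_law}
Let $r<t$, $x\in\R^d$ and $0\leq\eps<\eps_0$. The law of $X^{x,\eps}_{r,t}$ is absolutely continuous and, for all $f\in L^\infty(\R^d)$ and $0<\delta\leq1$,
\begin{equation}
\label{law}
|\E f(X^{x,\eps}_{r,t})|\leq C\delta^{\frac12}(t-r)^{-\frac12}\|f\|_\infty+C\delta^{-\frac d2}\|f\|_{L^2_{\rho_x}}.
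\end{equation}
\end{lemma}

\begin{proof}
First let $\eps>0$, and let $f$ be smooth with $|f|\leq1$. Put $u(s,z):=\E f(X^{z,\eps}_{s,t})$. By \eqref{FK} and It\^{o}'s formula, $f(X^{z,\eps}_{r,t})=u(r,z)+\int_r^t\big((\sigma^\eps)^\top\nabla u\big)(s,X^{z,\eps}_{r,s})\cdot dW_s$. Hence
$$
\frac\kappa2\,\E\int_r^t|\nabla u(s,X^{z,\eps}_{r,s})|^2ds\leq1.
$$
We differentiate the identity $u(r,z)=\E u(s,X^{z,\eps}_{r,s})$ in $z$ and average over $s\in[r,t]$:
\begin{align*}
|\nabla u(r,z)|&\leq\frac{1}{t-r}\int_r^t\E\big[|\nabla u(s,X^{z,\eps}_{r,s})|\,|J^{z,\eps}_{r,s}|\big]ds\\
&\quad(\text{use Cauchy-Schwarz, the previous bound and Jensen's inequality})\\
&\leq C(t-r)^{-\frac12}\Big(\frac{1}{t-r}\int_r^t\E|J^{z,\eps}_{r,s}|^p\,ds\Big)^{\frac1p}.
\end{align*}
By Proposition \ref{prop_J}, $\|\nabla u(r,\cdot)\|_{L^p(B_1(x))}\leq C(t-r)^{-\frac12}$. So, by Morrey's inequality,
$$
|u(r,x)|\leq C\delta^{\frac12}(t-r)^{-\frac12}+|u(r,z)|,\qquad z\in B_\delta(x).
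$$
Averaging over $z\in B_\delta(x)$ and applying Proposition \ref{prop_energy} with $\mu=0$, we obtain \eqref{law} for smooth $f$. By \eqref{rate}, this also holds for $\eps=0$.

Now let $f$ be a bounded Borel function, and let $\mathfrak m$ be the sum of $\rho_x(z)dz$ and the law of $X^{x,\eps}_{r,t}$. Approximating $f$ in $L^2(\mathfrak m)$ by smooth functions bounded by $\sup|f|$, we get \eqref{law} with $\sup|f|$ in place of $\|f\|_\infty$. Taking the indicator of a Lebesgue null set and letting $\delta\downarrow0$, we see that the law is absolutely continuous. Hence $\sup|f|$ can be replaced by the essential supremum.
\end{proof}

Fix $r$ and $x$, and write $X^\eps_s:=X^{x,\eps}_{r,s}$, $X_s:=X^x_{r,s}$. Put $h:=\eps^{1/4}$. Since $|\nabla\sigma^h|\leq Ch^{-1}$, we have, for each $s\in]r,T]$,
\begin{align*}
\|\sigma^\eps(s,X^\eps_s)-\sigma(s,X_s)\|_{L^2(\Omega)}
&\leq\|(\sigma^\eps-\sigma^h)(s,X^\eps_s)\|_{L^2(\Omega)}+\|(\sigma^h-\sigma)(s,X_s)\|_{L^2(\Omega)}\\
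&\quad+Ch^{-1}\|X^\eps_s-X_s\|_{L^2(\Omega)}.
\end{align*}
The last term is at most $C\eps^{1/4}$ by \eqref{rate}. The functions $|\sigma^\eps-\sigma^h|^2(s,\cdot)$ and $|\sigma^h-\sigma|^2(s,\cdot)$ are essentially bounded by $4M^2$, and they tend to zero a.e., hence in $L^2_{\rho_x}$, as $\eps\downarrow0$. So the first two terms tend to zero by \eqref{law}, where we let first $\eps\downarrow0$ and then $\delta\downarrow0$.

The left-hand side is at most $2M$, so the dominated convergence theorem gives
$$
\E\int_r^T|\sigma^\eps(s,X^\eps_s)-\sigma(s,X_s)|^2ds\rightarrow0.
$$
By It\^{o}'s isometry, we can pass to the limit in \eqref{sde_eps}. Thus \eqref{sde} holds a.s.\,for each $t$ and, both sides being continuous, a.s.\,for all $t\in[r,T]$. So $X$ is a family of strong solutions.

\medskip

\textbf{Step 4.}~It remains to prove \eqref{conv}. Put $Z_n:=X[\sigma_n]-X[\sigma]$, and first fix $\xi=(r,t,x)$ with $r\leq t$. The constant in \eqref{rate} is the same for all elements of $\cS$, so
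\begin{equation}
\label{three}
\|Z_n(\xi)\|_{L^p(\Omega)}\leq2C\eps^{\frac12}+\big\|X^{x,\eps}_{r,t}[\sigma_n]-X^{x,\eps}_{r,t}[\sigma]\big\|_{L^p(\Omega)}.
\end{equation}
For fixed $\eps$, the fields $\sigma_n^\eps$ are Lipschitz in $x$ uniformly in $n$. Hence, by the BDG and Gronwall inequalities,
$$
\E\big|X^{x,\eps}_{r,t}[\sigma_n]-X^{x,\eps}_{r,t}[\sigma]\big|^p\leq C_\eps\,\E\int_r^T|\sigma_n^\eps-\sigma^\eps|^p\big(s,X^{x,\eps}_{r,s}[\sigma]\big)\,ds.
$$
The right-hand side tends to zero as $n\rightarrow\infty$ by the dominated convergence theorem. Indeed, $|\sigma_n^\eps-\sigma^\eps|\leq2M$, each path of $X^{x,\eps}_{r,\cdot}[\sigma]$ stays in some ball $B_R(0)$, and
$$
\int_0^T\sup_{B_R(0)}|\sigma_n^\eps-\sigma^\eps|(s,\cdot)\,ds\leq C_\eps\|\sigma_n-\sigma\|_{L^1([0,T]\times B_{R+1}(0))}\rightarrow0.
$$
Letting $n\rightarrow\infty$ and then $\eps\downarrow0$ in \eqref{three}, we obtain $\|Z_n(\xi)\|_{L^p(\Omega)}\rightarrow0$ for every $\xi$.

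Extend $Z_n$ to $K_N$ as in Step 2. These fields satisfy \eqref{incr} uniformly in $n$. By the Kolmogorov-Chentsov theorem with $\beta=\frac{1}{2p}$, for every finite $\delta$-net $\Gamma$ of $K_N$,
$$
\Big\|\sup_{K_N}|Z_n|\Big\|_{L^p(\Omega)}\leq\sum_{\xi\in\Gamma}\|Z_n(\xi)\|_{L^p(\Omega)}+C_N\delta^\beta.
$$
Letting $n\rightarrow\infty$ and then $\delta\downarrow0$ gives \eqref{conv}. Finally, choose $n_1<n_2<\dots$ with $\E\sup_{K_j}|Z_{n_j}|\leq2^{-j}$. Then $\sum_j\sup_{K_j}|Z_{n_j}|<\infty$ a.s., so a.s.\,$Z_{n_j}\rightarrow0$ uniformly on every $K_N$. \hfill\qed

\section{Proof of Theorem \ref{thm1}(\textit{ii}): Feller propagator}

The operators $P^{r,t}_\sigma$ preserve positivity and do not increase the $\sup$-norm, and $P^{r,r}_\sigma={\rm Id}$. Let $f\in C_\infty$. Since $\E|X^x_{r,t}-x|^2\leq M^2T$, Chebyshev's inequality gives
\begin{equation}
\label{tail}
|P^{r,t}_\sigma f(x)|\leq\sup_{|z|\geq|x|/2}|f(z)|+\frac{4M^2T}{|x|^2}\|f\|_\infty.
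\end{equation}
The right-hand side tends to zero as $|x|\rightarrow\infty$, and depends neither on $(r,t)$ nor on $\sigma\in\cS$. The function $(r,t,x)\mapsto P^{r,t}_\sigma f(x)$ is continuous because $X$ is. Together with \eqref{tail}, this shows that $(r,t)\mapsto P^{r,t}_\sigma f$ is a continuous map from $\Delta_T$ to $C_\infty$.

Put $P_\eps^{r,t}f(x):=\E f(X^{x,\eps}_{r,t})$. By \eqref{rate} and the uniform continuity of functions in $C_\infty$, we have $\|P^{r,t}_\eps g-P^{r,t}_\sigma g\|_\infty\rightarrow0$ as $\eps\downarrow0$ for all $g\in C_\infty$ and $(r,t)\in\Delta_T$. The operators $P^{r,t}_\eps$ are contractions, and $P^{r,s}_\eps P^{s,t}_\eps=P^{r,t}_\eps$ by the flow property. Passing to the limit, we obtain $P^{r,s}_\sigma P^{s,t}_\sigma=P^{r,t}_\sigma$. Thus $P_\sigma$ is a backward Feller propagator.

Finally, let $\sigma_n\rightarrow\sigma$ as in (\textit{i}). By \eqref{conv} and the uniform continuity of $f$, we have $P^{r,t}_{\sigma_n}f(x)\rightarrow P^{r,t}_\sigma f(x)$ uniformly in $(r,t)\in\Delta_T$ and $|x|\leq N$, for every $N$. By \eqref{tail}, both functions are small for $|x|>N$, uniformly in $n$, $r$ and $t$, once $N$ is large. Hence the convergence is uniform on $\Delta_T\times\R^d$. \hfill\qed

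\end{document}
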